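\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[tmargin=30mm,bmargin=30mm,hmargin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Mat}{\operatorname{Mat}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Cok}{\operatorname{Cok}\nolimits}
\renewcommand{\mod}{\mathsf{mod}\hspace{.01in}}
\newcommand{\fl}{\mathsf{fl}\hspace{.01in}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sb}{\overline{\Sigma}}

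\begin{document}
\title[Silting complexes and bricks in length categories]{Two-term silting complexes and bricks in length categories with two simple objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G10, 16E35, 18E10}
\keywords{silting complexes, bricks, length categories, $E$-finite algebras, Stern--Brocot tree}

\begin{abstract}
We study Demonet's conjecture, the second brick Brauer--Thrall conjecture and the semibrick conjecture for Hom-finite length categories with finitely many simple objects.
First, we classify the $g$-fans of $E$-finite complete algebras of rank two by pairs of subtrees of the Stern--Brocot tree.
It follows that all three conjectures fail for length categories, even if every mutation exists.
Secondly, we give a counterexample defined by three arrows and two relations.
The conjectures for finite dimensional algebras are not settled here.
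\end{abstract}
\maketitle

\section{Introduction}
Two-term silting complexes over a finite dimensional algebra $A$ parametrize the functorially finite torsion classes (\cite{AIR}), and there are only finitely many of them if and only if there are only finitely many bricks (\cite{DIJ}).
Assume that the base field is algebraically closed and that $A$ has infinitely many bricks.
Then the following statements are conjectured.
\begin{itemize}
\item[(C1)] (\cite{De}) $A$ is not \emph{$E$-finite}, that is, some integer vector is not the $g$-vector of a two-term presilting complex.
\item[(C2)] (\cite{M,STV}) Infinitely many non-isomorphic bricks have the same dimension.
\item[(C3)] (\cite{E}) There is an infinite \emph{semibrick}, that is, an infinite set of pairwise Hom-orthogonal bricks.
\end{itemize}
Much of the theory of bricks and torsion classes works in any length category.
Sentieri (\cite{Se}) studied brick-finiteness in this generality, and Asai (\cite{As}) suggested extending his results on these conjectures to length categories with finitely many simple objects.
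This raises the question whether (C1)--(C3) hold for such categories.
We answer it in the negative.
Our algebras are infinite dimensional, so our results fall short of deciding the original conjectures.

We first determine which configurations of $g$-vectors can occur.
We consider \emph{complete algebras of rank two}, which are inverse limits of basic finite dimensional algebras with two simple modules (see Definition \ref{def_alg}).
The finite dimensional discrete modules over such an algebra $\Lambda$ form a Hom-finite length category $\fl\Lambda$.
The $g$-vectors of indecomposable two-term presilting complexes in the two open quadrants of mixed sign give two subsets $\Sigma^{+}(\Lambda)$ and $\Sigma^{-}(\Lambda)$ of the Stern--Brocot tree.

\begin{theorem}[Theorem \ref{thm_class}]\label{mthm1}
If $\Lambda$ is an $E$-finite complete algebra of rank two, then $\Sigma^{+}(\Lambda)$ and $\Sigma^{-}(\Lambda)$ are subtrees.
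Conversely, every pair $(\Sigma^{+},\Sigma^{-})$ of subtrees, finite or not, arises in this way.
Moreover, $\Lambda$ can be chosen so that the non-simple bricks in $\fl\Lambda$ are parametrized by $\Sigma^{+}\sqcup\Sigma^{-}$ and each semibrick has at most two elements.
\end{theorem}

For finite subtrees, the classification is due to Aoki, Higashitani, Iyama, Kase and Mizuno (\cite{AHIKM}), who obtained it by gluing, rotating and subdividing $g$-fans.
The new point is that an arbitrary cone can be subdivided by a trivial extension which leaves all previous complexes and bricks unchanged (see Proposition \ref{prop_step}).
This allows us to pass to the limit.
As an application, for any nonempty compact set $I$ of positive irrational numbers, we obtain a counterexample to (C1)--(C3) in which every mutation exists and the $g$-fan misses exactly the rays through $(1,-z)$ with $z\in I$ (see Corollary \ref{cor_irr}).

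For infinite subtrees, the algebras in our construction have infinitely many loops.
We next show that a finite presentation does not restore the conjectures.

\begin{theorem}[Theorem \ref{thm_fp}]\label{mthm2}
Let $Q$ be the quiver with an arrow $\alpha:1\to 2$ and two loops $x,y$ at $2$, and let $q$ be a nonzero scalar which is not a root of unity.
Let $\Lambda$ be the complete path algebra of $Q$ modulo the closed ideal generated by $xy-qyx$ and $\alpha x-\alpha y$.
Then $\fl\Lambda$ has infinitely many bricks, and none of \textnormal{(C1)--(C3)} holds for $\Lambda$.
\end{theorem}

\section{Preliminaries}

We work over an algebraically closed field $k$, and modules are right modules.
This section fixes notation and records what we need about two-term complexes and the Stern--Brocot tree.

\begin{definition}\label{def_alg}
Let $E:=ke_{1}\times ke_{2}$.
\begin{itemize}
\item[(1)] A \emph{finite algebra of rank two} is a finite dimensional algebra $A=E\oplus J$, where $E$ is a unital subalgebra and $J$ is a nilpotent ideal.
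\item[(2)] A \emph{complete algebra of rank two} is the limit $\Lambda=E\oplus J$ of a sequence $\cdots\to\Lambda_{1}\to\Lambda_{0}$ of surjective homomorphisms of finite algebras of rank two which are the identity on $E$.
We put $\fl\Lambda:=\bigcup_{m}\mod\Lambda_{m}$.
\end{itemize}
\end{definition}

A finite algebra is regarded as the limit of a constant sequence.
The ring $\Lambda$ is semiperfect with radical $J$.
We put $P_{i}:=e_{i}\Lambda$ and $S_{i}:=P_{i}/P_{i}J$.
The \emph{dimension vector} of $Z\in\fl\Lambda$ is $(\dim Ze_{1},\dim Ze_{2})$, and $Z$ is a \emph{brick} if its endomorphism ring is $k$.

By a \emph{complex} we mean a two-term complex $X=(X^{-1}\to X^{0})$ of finitely generated projective $\Lambda$-modules, viewed in the homotopy category.
Each complex is isomorphic to a \emph{minimal} one, whose differential vanishes modulo $J$.
The \emph{$g$-vector} of $X$ is $[X^{0}]-[X^{-1}]\in\ZZ[P_{1}]\oplus\ZZ[P_{2}]=\ZZ^{2}$.
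We put $\EE_{\Lambda}(X,Y):=\Hom(X,Y[1])$ and often omit the subscript.
We call $X$ \emph{presilting} if $\EE(X,X)=0$, and \emph{silting} if, in addition, it has two non-isomorphic indecomposable direct summands.
The \emph{$g$-fan} consists of the cones spanned by the $g$-vectors of the direct summands of a presilting complex.

For $Z\in\fl\Lambda$, let $H^{0}(X,Z)$ and $H^{1}(X,Z)$ be the kernel and the cokernel of the map $\Hom_{\Lambda}(X^{0},Z)\to\Hom_{\Lambda}(X^{-1},Z)$.
We use the following standard results.

\begin{proposition}[{\cite[Sections 2, 3 and 5]{AIR}, \cite[Sections 3, 4 and 6]{DIJ}}]\label{prop_tau}
Let $A$ be a finite algebra of rank two.
\begin{itemize}
\item[(1)] Presilting complexes with the same $g$-vector are isomorphic.
\item[(2)] A presilting complex has at most two non-isomorphic indecomposable direct summands. If it has two, then their $g$-vectors form a basis of $\ZZ^{2}$. The two terms of a minimal presilting complex have no nonzero direct summand in common.
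\item[(3)] Assume that there are only finitely many indecomposable presilting complexes.
Then the number of bricks equals the number of indecomposable presilting complexes other than $P_{1}[1]$ and $P_{2}[1]$.
Moreover, $T\mapsto\{Z\mid H^{1}(T,Z)=0\}$ is a bijection from the basic silting complexes to the torsion classes in $\mod A$, and the Hasse diagram of torsion classes is $2$-regular.
\end{itemize}
\end{proposition}

For a complex $X$ over $\Lambda$, we write $X^{(m)}:=X\otimes_{\Lambda}\Lambda_{m}$.

\begin{lemma}\label{lem_limit}
Let $X,Y$ be complexes over a complete algebra $\Lambda$ of rank two.
\begin{itemize}
\item[(1)] $\EE_{\Lambda}(X,Y)=0$ if and only if $\EE_{\Lambda_{m}}(X^{(m)},Y^{(m)})=0$ for all $m$, or equivalently, for all large $m$.
\item[(2)] $X\cong Y$ if and only if $X^{(m)}\cong Y^{(m)}$ for all large $m$.
\item[(3)] $X$ is indecomposable if and only if $X^{(m)}$ is indecomposable for all large $m$.
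\end{itemize}
In particular, Proposition \ref{prop_tau}\textnormal{(1)} and \textnormal{(2)} hold for $\Lambda$.
\end{lemma}

\begin{proof}
Inverse limits are exact on sequences of finite dimensional vector spaces.
Thus $\EE_{\Lambda}(X,Y)$ is the limit of the spaces $\EE_{\Lambda_{m}}(X^{(m)},Y^{(m)})$.
Since the transition maps are surjective, we obtain (1).

For (2) and (3), we may assume that $X$ and $Y$ are minimal.
Let $C_{m}(X,Y)$ be the space of reductions modulo $J$ of chain maps $X^{(m)}\to Y^{(m)}$.
These finite dimensional spaces decrease with $m$, so they are equal to some $C(X,Y)$ for large $m$.
By exactness of the limit, $C(X,Y)$ is the space of reductions of chain maps $X\to Y$.
A chain map between minimal complexes is an isomorphism if and only if its reduction is invertible, which gives (2).
Null-homotopic maps reduce to zero, and idempotents lift along reduction because its kernel is an inverse limit of nilpotent ideals.
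Hence a nonzero complex $X$ is indecomposable if and only if $C(X,X)$ has no nontrivial idempotent.
The same criterion applies to $X^{(m)}$ for large $m$, which gives (3).
\end{proof}

\begin{lemma}\label{lem_semibrick}
If each $\Lambda_{m}$ has only finitely many indecomposable presilting complexes, then each semibrick in $\fl\Lambda$ has at most two elements.
\end{lemma}

\begin{proof}
The torsion classes in $\mod\Lambda_{m}$ form a finite poset with a maximum, a minimum and a $2$-regular Hasse diagram.
Such a poset is a union of two chains.
Three pairwise Hom-orthogonal bricks would lie in some $\mod\Lambda_{m}$ and generate three pairwise incomparable torsion classes.
\end{proof}

We turn to the Stern--Brocot tree.
Let $V$ be the set of primitive vectors in $\ZZ_{\ge0}^{2}$, and let $V^{\circ}:=V\setminus\{(1,0),(0,1)\}$.
For $u=(a,b)$ and $v=(a',b')$, put $|u|:=a+b$ and $\det(u,v):=ab'-ba'$.
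We order $V$ by the slope $b/a$, so that $u<v$ if and only if $\det(u,v)>0$.
Note that
\begin{align}\label{eq_size}
\det(u,w)=1\text{ and }u<v<w\quad\Longrightarrow\quad v\in\ZZ_{>0}u+\ZZ_{>0}w\text{ and }|v|\ge|u|+|w|.
\end{align}
Each $v\in V^{\circ}$ has a unique expression $v=u+w$ with $u,w\in V$ and $\det(u,w)=1$.
We call $u$ and $w$ the \emph{parents} of $v$.

\begin{definition}
For $\Sigma\subseteq V^{\circ}$, put $\Sb:=\Sigma\cup\{(1,0),(0,1)\}$.
We call $\Sigma$ a \emph{subtree} if the parents of each element of $\Sigma$ belong to $\Sb$.
Elements $u<w$ of $\Sb$ are \emph{consecutive} if no element of $\Sb$ lies strictly between them.
\end{definition}

\begin{lemma}\label{lem_tree}
Let $\Sigma$ be a subtree.
\begin{itemize}
\item[(1)] Let $u,w\in V$ with $\det(u,w)=1$. If an element of $\Sigma$ lies strictly between $u$ and $w$, then $u+w\in\Sigma$.
\item[(2)] Each $v\in V\setminus\Sb$ lies between consecutive elements $u<w$ of $\Sb$, and $\det(u,w)=1$.
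\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $z\in\Sigma$ with $u<z<w$ and $|z|$ minimal.
Its parents $z'<z''$ satisfy $z'\le u$ and $w\le z''$ by minimality.
If $z'<u$, then \eqref{eq_size} gives both $|u|\ge|z|$ and $|z|>|u|$, which is absurd.
Thus $z'=u$, and likewise $z''=w$.

(2) Start with $u=(1,0)$ and $w=(0,1)$.
As long as $u+w\in\Sigma$, replace $u$ or $w$ by $u+w$ so that $u<v<w$ still holds.
This keeps $\det(u,w)=1$, and it terminates by \eqref{eq_size}.
The final pair is consecutive by (1).
\end{proof}

\section{Subdivision by trivial extensions}

In this section, we attach a finite algebra to a finite subtree, adding one vertex at a time.

A complex is said to be \emph{of type $(a,b)$} if it has the form $X=(P_{2}^{b}\to P_{1}^{a})$.
Its differential is given by a matrix $f\in\Mat_{a\times b}(e_{1}Ae_{2})$.
If $Y$ is of type $(c,d)$ with matrix $g$, then
\begin{align}\label{eq_E}
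\EE_{A}(X,Y)=\frac{\Mat_{c\times b}(e_{1}Ae_{2})}{\Mat_{c\times a}(e_{1}Ae_{1})f+g\Mat_{d\times b}(e_{2}Ae_{2})}.
\end{align}
This does not involve $e_{2}Ae_{1}$, an observation which underlies the sign decomposition in \cite{Ao,AHIKM}.
For $Z\in\mod A$, the spaces $H^{0}(X,Z)$ and $H^{1}(X,Z)$ are the kernel and the cokernel of the map $f_{Z}:(Ze_{1})^{a}\to(Ze_{2})^{b}$ which sends a row vector $z$ to $zf$.

\begin{definition}\label{def_real}
A \emph{realization} of a finite subtree $\Sigma$ consists of a finite algebra $A$ of rank two with $e_{2}Ae_{1}=0$, complexes $X_{v}$ and modules $L_{v}\in\mod A$ for $v\in\Sb$, subject to the following conditions.
\begin{itemize}
\item[(R1)] For $v=(a,b)$, the complex $X_{v}$ is of type $(a,b)$ and $L_{v}$ has dimension vector $(b,a)$.
\item[(R2)] $\EE_{A}(X_{s},X_{t})=0$ if $s\le t$, or if $t<s$ are consecutive.
\item[(R3)] $H^{1}(X_{s},L_{t})=0$ if $s\le t$, and $H^{0}(X_{s},L_{t})=0$ if $s\ge t$.
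\end{itemize}
\end{definition}

By (R1), we have
\begin{align}\label{eq_euler}
\dim H^{0}(X_{s},L_{t})-\dim H^{1}(X_{s},L_{t})=\det(s,t).
\end{align}

\begin{example}\label{ex_base}
The empty subtree is realized by $A=E$ together with $X_{(1,0)}=P_{1}$, $X_{(0,1)}=P_{2}[1]$, $L_{(1,0)}=S_{2}$ and $L_{(0,1)}=S_{1}$.
\end{example}

Let $A$ be a finite algebra of rank two with $e_{2}Ae_{1}=0$, and let $L,K\in\mod A$.
We regard $\Hom_{k}(L,K)$ as an $A$-bimodule by $(anb)(l):=n(la)b$.
Since $e_{2}Ae_{1}=0$, the subspace
\begin{align}
N:=\Hom_{k}(Le_{1},Ke_{1})\oplus\Hom_{k}(Le_{1},Ke_{2})\oplus\Hom_{k}(Le_{2},Ke_{2})\notag
\end{align}
is a subbimodule.
Let $A(L,K):=A\ltimes N$ be the trivial extension.
It is a finite algebra of rank two with $e_{2}A(L,K)e_{1}=0$.
We view $A$-modules as $A(L,K)$-modules annihilated by $N$, and complexes over $A$ as complexes over $A(L,K)$ with the same matrices.
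This does not change the spaces $H^{i}(X,Z)$.
The next lemma describes how $\EE$ changes.

\begin{lemma}\label{lem_key}
Let $X$ and $Y$ be complexes over $A$ of types $(a,b)$ and $(c,d)$. Then
\begin{align}
\EE_{A(L,K)}(X,Y)\cong\EE_{A}(X,Y)\oplus\Hom_{k}(H^{0}(Y,L),H^{1}(X,K)).\notag
\end{align}
\end{lemma}

\begin{proof}
The matrices $f$ and $g$ of $X$ and $Y$ have entries in $A$.
Thus the quotient \eqref{eq_E} for $A\oplus N$ is the direct sum of $\EE_{A}(X,Y)$ and the same expression with $N$ in place of $A$.
We identify $\Mat_{c\times b}(e_{1}Ne_{2})$ with $\Hom_{k}((Le_{1})^{c},(Ke_{2})^{b})$.
Then $\Mat_{c\times a}(e_{1}Ne_{1})f$ consists of the maps whose image lies in that of $f_{K}$, and $g\Mat_{d\times b}(e_{2}Ne_{2})$ consists of the maps vanishing on $\Ker g_{L}$.
The quotient by their sum is $\Hom_{k}(\Ker g_{L},\Cok f_{K})$.
\end{proof}

\begin{proposition}\label{prop_step}
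Let $(A,X_{s},L_{s})$ be a realization of a finite subtree $\Sigma$.
Let $u<w$ be consecutive elements of $\Sb$ with $\det(u,w)=1$, and put $v:=u+w$ and $A':=A(L_{w},L_{u})$.
Then there are a complex $X_{v}$ and a module $L_{v}$ over $A'$ which, together with the given $X_{s}$ and $L_{s}$, form a realization of $\Sigma\cup\{v\}$.
\end{proposition}

\begin{proof}
We write $\EE:=\EE_{A'}$ and let $f_{s}$ be the matrix of $X_{s}$.
For $s,t\in\Sb$, Lemma \ref{lem_key} gives
\begin{align}
\EE(X_{s},X_{t})\cong\EE_{A}(X_{s},X_{t})\oplus\Hom_{k}(H^{0}(X_{t},L_{w}),H^{1}(X_{s},L_{u})).\notag
\end{align}
By (R3), the second summand is zero unless $t\le u$ and $s\ge w$.
Hence every vanishing in (R2) survives, except for the pair $(s,t)=(w,u)$.
For this pair, (R3) and \eqref{eq_euler} show that $H^{0}(X_{u},L_{w})$ and $H^{1}(X_{w},L_{u})$ are one dimensional.
Therefore $\EE(X_{w},X_{u})$ is one dimensional.
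It is spanned by the class of a matrix $\xi$ over $e_{1}Ne_{2}$ which induces an isomorphism
\begin{align}\label{eq_xi}
H^{0}(X_{u},L_{w})\xrightarrow{\ \sim\ }H^{1}(X_{w},L_{u}).
\end{align}
Let $X_{v}$ be the complex with matrix $\left[\begin{smallmatrix}f_{u}&\xi\\0&f_{w}\end{smallmatrix}\right]$.
Let $L_{v}$ be the space $L_{w}\oplus L_{u}$ with the $A'$-action $(l,l')(a,n):=(la,\,l'a+n(l))$.
Then (R1) holds, and we have a triangle and an exact sequence
\begin{align}\label{eq_ext}
X_{u}\to X_{v}\to X_{w}\xrightarrow{\pm\xi}X_{u}[1],\qquad 0\to L_{u}\to L_{v}\to L_{w}\to0.
\end{align}

We check (R2).
The triangle gives $\EE(X_{s},X_{v})=0$ for $s\le u$, and $\EE(X_{v},X_{t})=0$ for $t\ge w$.
It also gives exact sequences
\begin{align}
&\Hom(X_{w},X_{w})\to\EE(X_{w},X_{u})\to\EE(X_{w},X_{v})\to\EE(X_{w},X_{w})=0,\notag\\
&\Hom(X_{u},X_{u})\to\EE(X_{w},X_{u})\to\EE(X_{v},X_{u})\to\EE(X_{u},X_{u})=0.\notag
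\end{align}
In both, the first map sends the identity to $\pm\xi$ and is therefore surjective.
Thus $\EE(X_{w},X_{v})=0=\EE(X_{v},X_{u})$.
Finally, $\EE(X_{u},X_{v})=0=\EE(X_{w},X_{v})$ implies $\EE(X_{v},X_{v})=0$.

We check (R3).
If exactly one of $s,t$ equals $v$, then the required vanishing holds with $v$ replaced by $u$ and by $w$, so it follows from \eqref{eq_ext}.
For $s=t=v$, it is enough by \eqref{eq_euler} to show $H^{0}(X_{v},L_{v})=0$.
An element of this space is a pair $(z,z')$ of row vectors over $L_{v}e_{1}$ with
\begin{align}
zf_{u}=0\quad\text{and}\quad z\xi+z'f_{w}=0.\notag
\end{align}
As an $A$-module, $L_{v}$ is the direct sum $L_{w}\oplus L_{u}$.
Since $H^{0}(X_{u},L_{u})=0$, the first equation gives $z\in H^{0}(X_{u},L_{w})$.
The $L_{u}$-component of the second equation says that \eqref{eq_xi} sends $z$ to zero, so $z=0$.
Then $z'\in H^{0}(X_{w},L_{w})\oplus H^{0}(X_{w},L_{u})=0$.
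\end{proof}

\section{$E$-finite algebras and subtrees}

In this section, we prove Theorem \ref{mthm1} and apply it to (C1)--(C3).
For a complete algebra $\Lambda$ of rank two, let $\Sigma^{+}(\Lambda)$ (respectively, $\Sigma^{-}(\Lambda)$) be the set of $(a,b)\in V^{\circ}$ such that $(a,-b)$ (respectively, $(-b,a)$) is the $g$-vector of an indecomposable presilting complex.

\begin{theorem}\label{thm_class}
The following statements hold.
\begin{itemize}
\item[(1)] If $\Lambda$ is an $E$-finite complete algebra of rank two, then $\Sigma^{+}(\Lambda)$ and $\Sigma^{-}(\Lambda)$ are subtrees.
\item[(2)] For any subtrees $\Sigma^{+}$ and $\Sigma^{-}$, there is an $E$-finite complete algebra $\Lambda$ of rank two with the following properties.
\begin{itemize}
\item[(a)] $\Sigma^{+}(\Lambda)=\Sigma^{+}$ and $\Sigma^{-}(\Lambda)=\Sigma^{-}$.
\item[(b)] Up to isomorphism, the bricks in $\fl\Lambda$ are $S_{1}$, $S_{2}$, one module $L^{+}_{v}$ of dimension vector $(b,a)$ for each $v=(a,b)\in\Sigma^{+}$, and one module $L^{-}_{v}$ of dimension vector $(a,b)$ for each $v=(a,b)\in\Sigma^{-}$.
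\item[(c)] Each semibrick in $\fl\Lambda$ has at most two elements.
\end{itemize}
\end{itemize}
\end{theorem}

We construct the algebra in (2).
Enumerate $\Sigma^{+}$ so that $|v|$ is non-decreasing, and let $\Sigma^{+}_{m}$ consist of the first $m$ elements, or of all elements if there are fewer than $m$.
Each $\Sigma^{+}_{m}$ is a subtree.
By Lemma \ref{lem_tree}(1), the parents of the next element are consecutive in $\Sb{}^{+}_{m}$.
Thus Example \ref{ex_base} and Proposition \ref{prop_step} give realizations $(A^{+}_{m},X^{+}_{v},L^{+}_{v})$ of $\Sigma^{+}_{m}$ and split surjections $A^{+}_{m+1}\to A^{+}_{m}$.
Applying the same construction to $\Sigma^{-}$ with $e_{1}$ and $e_{2}$ interchanged, we obtain $(A^{-}_{m},X^{-}_{v},L^{-}_{v})$.

We glue the two sides, in the spirit of \cite{AHIKM}.
Write $A^{\pm}_{m}=E\oplus J^{\pm}_{m}$ and put
\begin{align}
\Lambda_{m}:=E\oplus J^{+}_{m}\oplus J^{-}_{m}\quad\text{with}\quad J^{+}_{m}J^{-}_{m}=0=J^{-}_{m}J^{+}_{m},\qquad\Lambda:=\varprojlim\Lambda_{m}.\notag
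\end{align}
For $n\ge m$, the algebras $A^{\pm}_{m}$ are subalgebras and factor algebras of both $\Lambda_{n}$ and $\Lambda$, compatibly in $n$.
Hence we may regard $X^{\pm}_{v}$ as complexes, and $L^{\pm}_{v}$ as modules, over these algebras.

\begin{proposition}\label{prop_level}
For each $m\ge0$, the following statements hold over $\Lambda_{m}$.
\begin{itemize}
\item[(1)] If $u<w$ are consecutive in $\Sb{}^{\pm}_{m}$, then $X^{\pm}_{u}\oplus X^{\pm}_{w}$ is presilting.
\item[(2)] The indecomposable presilting complexes are exactly the $X^{\pm}_{v}$ with $v\in\Sb{}^{\pm}_{m}$.
\item[(3)] The bricks are exactly $S_{1}$, $S_{2}$ and the $L^{\pm}_{v}$ with $v\in\Sigma^{\pm}_{m}$, and these are pairwise non-isomorphic.
\end{itemize}
\end{proposition}

\begin{proof}
(1) We have $e_{1}\Lambda_{m}e_{2}=e_{1}A^{+}_{m}e_{2}$.
By \eqref{eq_E}, $\EE_{\Lambda_{m}}(X^{+}_{s},X^{+}_{t})$ is a quotient of $\EE_{A^{+}_{m}}(X^{+}_{s},X^{+}_{t})$.
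Thus the claim follows from (R2), and the other sign is symmetric.

(2) By Lemma \ref{lem_tree}(2), each vector in $\ZZ^{2}$ is the $g$-vector of a direct sum of copies of the two summands of a complex in (1), of $P_{1}\oplus P_{2}$, or of $P_{1}[1]\oplus P_{2}[1]$.
By Proposition \ref{prop_tau}(1), each indecomposable presilting complex is therefore one of the $X^{\pm}_{v}$.
Conversely, let $Y$ be a direct summand of $X^{+}_{v}$, say of type $y\in\ZZ_{\ge0}^{2}$.
By (R3), we have $H^{0}(Y,L^{+}_{v})=0=H^{1}(Y,L^{+}_{v})$, so $\det(y,v)=0$.
Since $v$ is primitive, $y$ is $0$ or $v$.
Hence $X^{+}_{v}$ is indecomposable, and so is $X^{-}_{v}$.

(3) Let $Z$ be the image of an endomorphism of $L^{+}_{v}$.
Since $Z$ is both a submodule and a factor module of $L^{+}_{v}$, we have $H^{0}(X^{+}_{v},Z)=0=H^{1}(X^{+}_{v},Z)$.
Thus the dimension vector of $Z$ is proportional to that of $L^{+}_{v}$, which is primitive.
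Hence $Z=0$ or $Z=L^{+}_{v}$, so $L^{+}_{v}$ is a brick, and so is $L^{-}_{v}$.

For a fixed sign, these bricks have distinct dimension vectors.
If $v\in\Sigma^{+}_{m}$, then $e_{1}\Lambda_{m}e_{2}$ acts nontrivially on $L^{+}_{v}$ by (R3), whereas it annihilates every $L^{-}_{v'}$.
We have thus found $|\Sigma^{+}_{m}|+|\Sigma^{-}_{m}|+2$ non-isomorphic bricks.
By (2) and Proposition \ref{prop_tau}(3), there are no others.
\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem \ref{thm_class}]
By Lemma \ref{lem_limit}, we may use Proposition \ref{prop_tau}(1) and (2) over $\Lambda$.

(1) By symmetry, we only consider $\Sigma:=\Sigma^{+}(\Lambda)$.
Let $v\in\Sigma$ have parents $u<w$, and suppose that $u\notin\Sb$.
Since $\Lambda$ is $E$-finite, there is a presilting complex of type $u$.
It is decomposable and $u$ is primitive, so it has two non-isomorphic indecomposable direct summands.
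Their types $s,t$ satisfy $\det(s,t)=1$ and $s<u<t$.
If $v<t$, then $v\in\ZZ_{>0}s+\ZZ_{>0}t$ by \eqref{eq_size}.
In that case the presilting complex of type $v$ is decomposable, contrary to $v\in\Sigma$.
Thus $s<u<t\le v<w$.
Now \eqref{eq_size} gives $|u|>|t|$ and $|t|>|u|$, a contradiction.
Hence $u\in\Sb$, and in the same way $w\in\Sb$.

(2) Let $\Lambda$ be the algebra constructed above.
If $u<w$ are consecutive in $\Sb{}^{\pm}$, then they are consecutive in $\Sb{}^{\pm}_{m}$ for all large $m$.
By Proposition \ref{prop_level} and Lemma \ref{lem_limit}, the complex $X^{\pm}_{u}\oplus X^{\pm}_{w}$ is presilting over $\Lambda$.
For the same reason, $X^{\pm}_{v}$ is an indecomposable presilting complex for each $v\in\Sb{}^{\pm}$.

Let $v=(a,b)\in V\setminus\Sb{}^{+}$.
By Lemma \ref{lem_tree}(2), we have $v=cu+dw$ with $c,d\in\ZZ_{>0}$ and $u<w$ consecutive.
Then $(X^{+}_{u})^{c}\oplus(X^{+}_{w})^{d}$ is a decomposable presilting complex with $g$-vector $(a,-b)$.
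This shows that $\Sigma^{+}(\Lambda)=\Sigma^{+}$, and that every integer vector in this quadrant is the $g$-vector of a presilting complex.
The opposite quadrant is symmetric, and the remaining two are covered by $\Lambda$ and $\Lambda[1]$.
Thus $\Lambda$ is $E$-finite and (a) holds.
Since $\fl\Lambda=\bigcup_{m}\mod\Lambda_{m}$, we obtain (b) from Proposition \ref{prop_level}(3), and (c) from Proposition \ref{prop_level}(2) and Lemma \ref{lem_semibrick}.
\end{proof}

By Proposition \ref{prop_tau}(1), the proof also shows that the basic silting complexes over this algebra are $\Lambda$, $\Lambda[1]$ and the $X^{\pm}_{u}\oplus X^{\pm}_{w}$ with $u<w$ consecutive in $\Sb{}^{\pm}$.
Every infinite subtree gives a counterexample to (C1)--(C3).
The following choice has the additional property that all mutations exist, as they do over a finite dimensional algebra.

\begin{corollary}\label{cor_irr}
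Let $I$ be a nonempty compact set of positive irrational numbers.
Then there is an $E$-finite complete algebra $\Lambda$ of rank two with the following properties.
\begin{itemize}
\item[(1)] The complement of the $g$-fan in $\RR^{2}$ is $\bigcup_{z\in I}\RR_{>0}(1,-z)$.
\item[(2)] Each indecomposable presilting complex is a direct summand of exactly two basic silting complexes.
\item[(3)] There are infinitely many bricks in $\fl\Lambda$. They are determined by their dimension vectors, and no three of them are pairwise Hom-orthogonal.
\end{itemize}
\end{corollary}

\begin{proof}
For $u<w$ in $V$, let $I(u,w)$ be the set of elements of $I$ between the slopes of $u$ and $w$.
Put
\begin{align}
\Sigma:=\{u+w\mid u,w\in V,\ \det(u,w)=1,\ I(u,w)\neq\emptyset\}.\notag
\end{align}
We claim that $\Sigma$ is a subtree.
Let $u<w$ be the parents of an element of $\Sigma$, and assume that $w\in V^{\circ}$ has parents $w'<w''$.
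Since $\det(u,w)=1=\det(w',w)$, we have $u=w'+jw$ for some $j\in\ZZ$, and $j\ge0$ because $u\in\ZZ_{\ge0}^{2}$.
Thus $w'\le u<w<w''$, and hence $w\in\Sigma$.
The argument for $u$ is the same.
Let $\Lambda$ be the algebra constructed for $\Sigma^{+}=\Sigma$ and $\Sigma^{-}=\emptyset$.

(1) Since $\Lambda$ is $E$-finite and $\Sigma^{-}=\emptyset$, only the rays through $(1,-z)$ with $z>0$ irrational can be missing.
Starting with $u=(1,0)$ and $w=(0,1)$, repeatedly replace $u$ or $w$ by $u+w$ so that $z$ stays between their slopes.
Both slopes converge to $z$.
If $z\in I$, then all new vectors lie in $\Sigma$, so $z$ does not lie between the slopes of consecutive elements.
If $z\notin I$, then we reach a first pair with $I(u,w)=\emptyset$, since $I$ is closed.
This pair is consecutive in $\Sb$ by Lemma \ref{lem_tree}(1), so $(1,-z)$ lies in the $g$-fan.

(2) It suffices to show that each element of $\Sb$ except $(0,1)$ has a successor, and each element except $(1,0)$ has a predecessor.
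Let $v\in\Sb\setminus\{(0,1)\}$.
Choose $w\in\Sb$ with $\det(v,w)=1$, namely the larger parent of $v$, or $(0,1)$ if $v=(1,0)$.
The slopes of $w+jv$ converge to that of $v$, which is not in $I$.
Let $j\ge0$ be minimal with $I(v,w+jv)=\emptyset$.
Then $w+jv\in\Sb$, and it is the successor of $v$ by Lemma \ref{lem_tree}(1).
Predecessors are found in the same way, using that $I$ is bounded when $v=(0,1)$.

(3) The proof of (1) shows that $\Sigma$ is infinite.
Thus the assertion follows from Theorem \ref{thm_class}(2).
\end{proof}

\section{A finitely presented counterexample}

Each trivial extension in Proposition \ref{prop_step} adds at least one arrow to the quiver.
In this section, we give an example with finitely many arrows and relations.

Assume that $k$ contains a nonzero element $q$ which is not a root of unity.
Let $Q$ be the quiver with an arrow $\alpha:1\to2$ and loops $x,y$ at $2$, and compose paths from left to right.
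Let $\Lambda_{m}$ be the quotient of $kQ$ by the ideal generated by $xy-qyx$, $\alpha x-\alpha y$ and all paths of length $m+1$.
Put $\Lambda:=\varprojlim\Lambda_{m}$.

\begin{theorem}\label{thm_fp}
The algebra $\Lambda$ is $E$-finite.
The bricks in $\fl\Lambda$ are $S_{2}$ and the modules $P_{1}/P_{1}J^{d+1}$ of dimension vector $(1,d)$ for $d\ge0$.
Each semibrick has at most two elements.
\end{theorem}

We have $e_{1}\Lambda e_{1}=k$ and $e_{2}\Lambda e_{1}=0$.
The ring $R:=e_{2}\Lambda e_{2}$ is a completed quantum plane, and $M:=e_{1}\Lambda e_{2}\cong R/(x-y)R$.
The elements $\mu_{i}:=\alpha x^{i}$ with $i\ge0$ satisfy
\begin{align}\label{eq_point}
\mu_{i}x=\mu_{i+1},\qquad\mu_{i}y=q^{i}\mu_{i+1}.
\end{align}
Conversely, these formulas define an $R$-module in which $\mu_{0}(x-y)=0$.
Hence $M=\prod_{i\ge0}k\mu_{i}$.
For $d\ge0$, let $Y_{d}$ be the complex of type $(d,1)$ whose matrix is the column with entries $\mu_{0},\ldots,\mu_{d-1}$.
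In particular, $Y_{0}=P_{2}[1]$.

\begin{lemma}\label{lem_vdm}
If $c\le d+1$, then $\EE_{\Lambda}(Y_{d},Y_{c})=0$.
\end{lemma}

\begin{proof}
By \eqref{eq_E}, the space $\EE_{\Lambda}(Y_{d},Y_{c})$ is the cokernel of
\begin{align}
\varphi:R\to\bigl(M/(k\mu_{0}+\cdots+k\mu_{d-1})\bigr)^{c},\qquad r\mapsto(\mu_{i}r)_{0\le i<c}.\notag
\end{align}
For $0\le i<c$ and $i+j\ge d$, let $\varepsilon_{i,j}$ be the vector with $\mu_{i+j}$ in position $i$ and zero elsewhere.
The target of $\varphi$ is the product of the spaces $W_{j}:=\bigoplus_{i}k\varepsilon_{i,j}$.
Since $i\le c-1\le d$, only indices $j\ge0$ occur, and $d-j\le i\le d$.
Thus $\dim W_{j}\le j+1$.
For $0\le s\le j$, it follows from \eqref{eq_point} that
\begin{align}
\varphi(y^{s}x^{j-s})=q^{s(s-1)/2}\sum_{i}(q^{i})^{s}\varepsilon_{i,j}.\notag
\end{align}
The scalars $q^{i}$ are pairwise distinct, so these $j+1$ vectors span $W_{j}$ by the Vandermonde determinant.
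Since $R$ is the product of its homogeneous components, $\varphi$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fp}]
By Lemma \ref{lem_vdm}, the complex $Y_{d}\oplus Y_{d+1}$ is presilting for each $d\ge0$.
The $g$-vectors $(d,-1)$ and $(d+1,-1)$ of its summands form a basis of $\ZZ^{2}$.
Hence each integer vector $(a,-b)$ with $a\ge0$ and $b>0$ is the $g$-vector of a presilting complex.
The other integer vectors are covered by $P_{1}\oplus P_{2}$, $P_{1}[1]\oplus P_{2}[1]$ and $P_{2}\oplus P_{1}[1]$, the last of which is presilting because $e_{2}\Lambda e_{1}=0$.
Thus $\Lambda$ is $E$-finite.

Fix $m\ge0$.
By Lemma \ref{lem_limit}(1), the complexes above remain presilting over $\Lambda_{m}$.
Since $e_{1}\Lambda_{m}e_{2}$ is spanned by $\mu_{0},\ldots,\mu_{m-1}$, formula \eqref{eq_E} shows that $Y_{m}\oplus P_{1}$ is also presilting over $\Lambda_{m}$.
Its summands have $g$-vectors $(m,-1)$ and $(1,0)$.
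By Proposition \ref{prop_tau}(1), each indecomposable presilting complex over $\Lambda_{m}$ is therefore one of $Y_{1},\ldots,Y_{m}$, $P_{1}$, $P_{2}$, $P_{1}[1]$ and $P_{2}[1]$.
By Proposition \ref{prop_tau}(3), there are at most $m+2$ bricks in $\mod\Lambda_{m}$.
For $0\le d\le m$, the module $P_{1}/P_{1}J^{d+1}$ is a brick, since it is generated by its one dimensional component at the vertex $1$.
Together with $S_{2}$, these are $m+2$ non-isomorphic bricks, so there are no others.
The last assertion follows from Lemma \ref{lem_semibrick}.
\end{proof}

\begin{remark}
Over the algebra in Theorem \ref{thm_fp}, the only basic silting complex with the direct summand $P_{1}$ is $\Lambda$, so one mutation is missing.
We do not know whether an algebra as in Corollary \ref{cor_irr} can have a finite quiver.
\end{remark}

\end{document}
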